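\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{notation}[definition]{Notation}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{main}[definition]{Main Theorem}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}
\title{A short proof of the Magnus extension theorem\\ for locally indicable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A group has the Magnus property if each of its elements is determined, up to conjugation and inversion, by its normal closure. C.~Feldkamp proved that this property is neither gained nor lost when a relation $u=[a,b]$ with new generators $a$, $b$ is added to an indicable, locally indicable group, even in the presence of an arbitrary direct factor. We give a short proof whose only non-elementary ingredient is the Freiheitssatz for locally indicable groups. It applies one proposition on HNN extensions twice, and it reproves M.~Edjvet's theorem on free products along the way. We also determine what happens without indicability.
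\end{abstract}

\tableofcontents

\section{Introduction}

Two elements of a group have the same normal closure whenever one is conjugate to the other or to its inverse. A group in which the converse holds is said to have the \emph{Magnus property}. W.~Magnus \cite{Mag} established it for free groups. For the groups of closed surfaces it is due to O.~Bogopolski \cite{Bog} and J.~Howie \cite{How04} in the orientable case, and to O.~Bogopolski and K.~Sviridov \cite{BS} and C.~Feldkamp \cite{Fel17} in the non-orientable case. Call a group \emph{indicable} if it maps onto $\Z$, and \emph{locally indicable} if all its non-trivial finitely generated subgroups do. By a theorem of M.~Edjvet \cite{Edj}, free products of locally indicable groups inherit the Magnus property from their factors. Direct products in general do not, as B.~Klopsch and B.~Kuckuck \cite{KK} showed.

We write $g^h=h^{-1}gh$ and $[a,b]=a^{-1}b^{-1}ab$. The normal closure of $r$ in $K$ is $\ncl{r}_K$, and $F(a,b)$ is the free group on $a$, $b$. Our purpose is to give a short proof of the following result.

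\begin{main}[{\cite[Main Theorem 1.1]{Fel20}}]\label{main}
Let $G$ be locally indicable, let $1\neq u\in G$, and put
\[
\Gamma \ = \ G\underset{u=[a,b]}{\ast}F(a,b).
\]
Let $C$ be any group, and suppose that $G$ is indicable or that $C$ is trivial. Then $\Gamma\times C$ has the Magnus property exactly when $G\times C$ has it.
\end{main}

The proof in \cite{Fel20} uses Edjvet's theorem, Howie's theorem on the local indicability of one-relator products, the existential theory of limit groups, and results on asphericity and torsion of one-relator groups. It also needs a detailed rewriting analysis of an infinitely generated kernel. We use none of these. Apart from normal forms and the Kurosh subgroup theorem (see \cite{LS}), we quote a single result, which is also used in \cite{Fel20}. It is the Freiheitssatz of S.~Brodskii \cite{Bro}, J.~Howie and H.~Short \cite{Sho}.

\begin{theorem}[{\cite[Theorem 4.3]{How81}}]\label{FS}
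Let $A$, $B$ be locally indicable. If $r\in A\ast B$ is not conjugate into $A$, then $A\cap\ncl{r}_{A\ast B}=\{1\}$.
\end{theorem}

The usual formulation also assumes that $r$ is not conjugate into $B$. If it is, the conclusion follows by retracting onto $A$.

Our argument gives a statement with no indicability hypothesis.

\begin{theorem}\label{sharp}
Let $G$ be locally indicable, $1\ne u\in G$, and let $\Gamma$ be as above. For every group $C$, the group $\Gamma\times C$ has the Magnus property if and only if both $G\times C$ and $\Z\times C$ have it.
\end{theorem}

In Section~\ref{secfree} we attach a \emph{width} to elements of certain HNN extensions and show that it depends only on the normal closure (Proposition~\ref{width}). A first use of this proposition gives the next theorem, which is the Edjvet result mentioned above if $C$ is trivial and is contained in \cite[Theorem 1.8]{Fel20} if the factors are indicable.

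\begin{theorem}\label{free}
Let $A_1,\dots,A_m$ be locally indicable. If $\Z\times C$ and all $A_i\times C$ have the Magnus property, then so does $(A_1\ast\dots\ast A_m)\times C$.
\end{theorem}

A second use, in Section~\ref{secmain}, reduces Theorem~\ref{sharp} to Theorem~\ref{free}. Section~\ref{secapp} contains an application, and an example showing that indicability cannot be deleted from Main Theorem~\ref{main}.

Several of the ideas are old. The HNN splittings are those of Magnus rewriting in the form given by D.~Moldavanskii \cite{Mol}. Their use for one-relator quotients of surface groups is known as Hempel's trick \cite{Hem,How04}. For free $G$, the change of basis and the splitting of Section~\ref{secmain} appear in the work of Y.~Antol\'{\i}n, W.~Dicks and P.~Linnell \cite[Sections 5 and 6]{ADL}. Induction by passing to the subgroup generated by the coefficients of a word and mapping it to $\Z$ belongs to the methods of \cite{Bro,How81,Edj}; compare also the appendix of \cite{ADL}. The simplification comes from three points. The width replaces the analysis of infinitely many relators in a kernel. One lemma carries the factor $C$ through all splittings. Finally, two substitutions let the induction for free products run without a case distinction on exponent sums.

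\section{Free products with a direct factor}\label{secfree}

Locally indicable groups are torsion-free, and their subgroups are locally indicable. So are their free products, by the Kurosh subgroup theorem. Throughout, $C$ is an arbitrary group.

\subsection{Retracts and vertex groups}

\begin{notation}
For $v,w\in K\times C$ we write $v\approx_K w$ if $v$ and $w$ have the same normal closure in $K\times C$. We write $v\sim_K w$ if $v$ is conjugate in $K\times C$ to $w$ or $w^{-1}$.
\end{notation}

Thus $K\times C$ has the Magnus property if $\approx_K$ implies $\sim_K$. We use the following facts without comment. Neither relation changes when $v$ or $w$ is replaced by a conjugate. Both are preserved when a homomorphism $K\to K'$ is applied to the first coordinates. If $(r,c)\approx_K(s,d)$, then $\ncl{r}_K=\ncl{s}_K$.

\begin{remark}\label{retract}
Let $A$ be a retract of $K$. On $A\times C$, the relation $\approx_K$ then agrees with $\approx_A$, and $\sim_K$ agrees with $\sim_A$. In particular, the Magnus property passes from $K\times C$ to $A\times C$ (compare \cite[Lemma 2.6]{Fel20}).
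\end{remark}

\begin{lemma}\label{vertex}
Let $K$ be an amalgamated product $V\ast_E W$, or an HNN extension of $V$ with stable letter $x$ and associated subgroups $E$, $E^x$. Let $r\in V$, and suppose that $\ncl{r}_V$ meets $E$ trivially, and in the second case also $E^x$. Then for all $c\in C$
\[
\ncl{(r,c)}_{K\times C}\cap(V\times C)\ =\ \ncl{(r,c)}_{V\times C}.
\]
\end{lemma}

\begin{proof}
Let $N$ be the right-hand side, let $\overline V=(V\times C)/N$, and let $\overline C$ be the image of $C$ in $\overline V$. First coordinates of elements of $N$ lie in $\ncl{r}_V$, so $N\cap(E\times C)=N\cap C$. Hence $E\times\overline C$ embeds in $\overline V$, and in the second case so does $E^x\times\overline C$. In the first case let $\overline K$ be the product of $\overline V$ and $W\times\overline C$ amalgamated over $E\times\overline C$. In the second case let $\overline K$ be the HNN extension of $\overline V$ along the isomorphism $(e,f)\mapsto(e^x,f)$ from $E\times\overline C$ to $E^x\times\overline C$.

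In both cases $\overline V$ embeds in $\overline K$, and the quotient map $V\times C\to\overline V$ extends to a homomorphism $K\times C\to\overline K$. Its kernel contains $(r,c)$ and meets $V\times C$ in $N$. This proves one inclusion, and the other is clear.
\end{proof}

\subsection{The width of an element}\label{subsecwidth}

Let $P$, $R$ be locally indicable groups and let $\theta\colon P\to P\ast R$ be a monomorphism such that $P\ast R=\theta(P)\ast R$. We consider
\begin{equation}\label{eqL}
L\ =\ \langle\, P\ast R,\ x \mid p^x=\theta(p)\ \ (p\in P)\,\rangle .
\end{equation}
Let $M$ be the normal subgroup of elements with exponent sum $0$ in $x$. Put
\[
R_i=R^{x^i}\quad(i\in\Z),\qquad V_{-1}=P,\qquad V_\ell=\langle P,R_0,\dots,R_\ell\rangle\quad(\ell\geqslant0).
\]

\begin{lemma}\label{structure}
\begin{itemize}
\item[$(i)$] For $\ell\geqslant0$ we have
\[
V_\ell\ =\ P\ast R_0\ast\dots\ast R_\ell\ =\ V_{\ell-1}\ast R_\ell\ =\ V_{\ell-1}^x\ast R_0,
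\]
and $L$ is the HNN extension of $V_\ell$ with stable letter $x$ and associated subgroups $V_{\ell-1}$, $V_{\ell-1}^x$.
\item[$(ii)$] The group $M$ is the ascending union of the groups $x^kV_{2k}x^{-k}$ $(k\geqslant0)$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ Form the abstract free product $U$ of $P$ and copies $R_0=R,R_1,\dots,R_\ell$ of $R$. Since $P\ast R_0=\theta(P)\ast R_0$, we have
\[
U\ =\ (P\ast R_0\ast\dots\ast R_{\ell-1})\ast R_\ell\ =\ (\theta(P)\ast R_1\ast\dots\ast R_\ell)\ast R_0 .
\]
The map $\theta$ and the shifts $R_i\to R_{i+1}$ define an isomorphism between the two bracketed subgroups. Take the corresponding HNN extension of $U$, with stable letter $x$. Eliminating $R_1,\dots,R_\ell$ from its presentation leaves \eqref{eqL} and identifies $U$ with $V_\ell$.

$(ii)$ By $(i)$, $V_{\ell+1}$ contains $V_\ell$ and $V_\ell^x$. So the groups $x^kV_{2k}x^{-k}\leqslant M$ ascend, and the $k$-th of them contains $V_0^{x^i}$ for $|i|\leqslant k$. The groups $V_0^{x^i}$ $(i\in\Z)$ generate $M$.
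\end{proof}

\begin{definition}
The \emph{width} of $r\in M$ is the least $\ell\geqslant-1$ such that $r$ is conjugate in $L$ into $V_\ell$. It exists by Lemma~\ref{structure}$(ii)$.
\end{definition}

\begin{proposition}\label{width}
Let $(r,c)\approx_L(s,d)$ with $r\in M$. Then $s\in M$, and $r$, $s$ have the same width $\ell$. If $\ell\geqslant0$ and $r,s\in V_\ell$, then $(r,c)\approx_{V_\ell}(s,d)$.
\end{proposition}

\begin{proof}
We have $s\in\ncl{r}_L\leqslant M$. Suppose that $r$ has width $\ell\geqslant0$, and conjugate it into $V_\ell$. It is conjugate neither into $V_{\ell-1}$ nor into $V_{\ell-1}^x$. By Theorem~\ref{FS} and Lemma~\ref{structure}$(i)$, the group $\ncl{r}_{V_\ell}$ meets both of these subgroups trivially. So Lemma~\ref{vertex} gives
\begin{equation}\label{eqcut}
\ncl{(r,c)}_{L\times C}\cap(V_\ell\times C)\ =\ \ncl{(r,c)}_{V_\ell\times C}.
\end{equation}
The same lemma with trivial direct factor gives $\ncl{r}_L\cap V_{\ell-1}=\{1\}$. As $r\neq1$, the element $s$ is a non-trivial element of $\ncl{r}_L$, so its width is at least $\ell$. This last conclusion is trivially true for $\ell=-1$ too. By symmetry the two widths are equal. The final assertion follows by applying \eqref{eqcut} to both $(r,c)$ and $(s,d)$.
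\end{proof}

\subsection{Edjvet's theorem with a direct factor}

Let $\langle t\rangle$ be infinite cyclic. A word $p_1t^{\varepsilon_1}\cdots p_nt^{\varepsilon_n}$ with $n\geqslant1$, $p_j\in P$ and $\varepsilon_j=\pm1$ is \emph{cyclically reduced} if $p_j\neq1$ whenever $\varepsilon_{j-1}=-\varepsilon_j$, indices being read modulo $n$. We call the $p_j$ its \emph{coefficients}. An element of $P\ast\langle t\rangle$ is conjugate to such a word if and only if it is not conjugate into $P$.

\begin{proposition}\label{induction}
Suppose that $\Z\times C$ has the Magnus property. Let $P$ be locally indicable and $K=P\ast\langle t\rangle$. If $(r,c)\approx_K(s,d)$ and $r$ is not conjugate into $P$, then $(r,c)\sim_K(s,d)$.
\end{proposition}

\begin{proof}
We use induction, for all $P$ at once, on the least number $n$ of letters $t^{\pm1}$ in a word representing a conjugate of $r$. Since $1\neq s\in\ncl{r}_K$, Theorem~\ref{FS} shows that $s$ is not conjugate into $P$ either. So we may take $r=p_1t^{\varepsilon_1}\cdots p_nt^{\varepsilon_n}$ and $s$ to be cyclically reduced.

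\medskip\noindent\underline{Step 1.} \emph{Passing to the group of coefficients.}
Map $K$ to $K\ast\langle y\rangle$ by fixing $P$ and sending $t$ to $yt$. The image of $r$ is conjugate to
\[
\widetilde r\ =\ h_1y^{\varepsilon_1}\cdots h_ny^{\varepsilon_n},
\]
where $h_j\in K$ arises from $p_j$ by prefixing $t$ if $\varepsilon_{j-1}=1$ and appending $t^{-1}$ if $\varepsilon_j=-1$. If $\varepsilon_{j-1}=-\varepsilon_j$, then $h_j$ is $p_j$ or $tp_jt^{-1}$. Hence $\widetilde r$ is cyclically reduced. Define $\widetilde s$ in the same way. Then $(\widetilde r,c)\approx_{K\ast\langle y\rangle}(\widetilde s,d)$. Setting $y=1$ turns $\widetilde r$, $\widetilde s$ into conjugates of $r$, $s$, and from now on $r$, $s$ denote these conjugates. In particular $r=h_1\cdots h_n$.

Let $H\leqslant K$ be generated by the coefficients of $\widetilde r$ and $\widetilde s$. By Theorem~\ref{FS}, the normal closures of $\widetilde r$ and of $\widetilde s$ in $H\ast\langle y\rangle$ meet $H$ trivially. Lemma~\ref{vertex}, applied to $K\ast\langle y\rangle=(H\ast\langle y\rangle)\ast_HK$, therefore yields
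\begin{equation}\label{eqH}
(\widetilde r,c)\approx_{H\ast\langle y\rangle}(\widetilde s,d),\qquad\text{and hence}\qquad(r,c)\approx_H(s,d).
\end{equation}
It suffices to prove $(r,c)\sim_H(s,d)$. If $H$ is cyclic, then $H\cong\Z$ and this holds by hypothesis. Assume that $H$ is not cyclic.

\medskip\noindent\underline{Step 2.} \emph{Choosing a homomorphism to $\Z$.}
The group $H$ contains $r$, so it is not conjugate into $P$. By the Kurosh subgroup theorem it is a free product of two non-trivial groups. These are quotients of $H$, hence finitely generated, and subgroups of $K$, hence indicable. Thus $H$ maps onto $\Z^2$, and there is a non-zero homomorphism $\varphi\colon H\to\Z$ with $\varphi(r)=0$. By \eqref{eqH}, also $\varphi(s)=0$.

\medskip\noindent\underline{Step 3.} \emph{Shortening the word.}
We use Subsection~\ref{subsecwidth} with $(H,\langle y\rangle,\mathrm{id})$ in place of $(P,R,\theta)$, and put $y_i=y^{x^i}$. By Lemma~\ref{structure}, $M$ is the free product of $H$ and the groups $\langle y_i\rangle$ $(i\in\Z)$. Since $x$ centralizes $H$, there is a homomorphism
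\[
H\ast\langle y\rangle\to L,\qquad h\mapsto hx^{-\varphi(h)}\ \ (h\in H),\qquad y\mapsto y.
\]
Because $\varphi(r)=0$, it sends $\widetilde r$ to
\[
h_1y_{k_1}^{\varepsilon_1}\cdots h_ny_{k_n}^{\varepsilon_n},\qquad\text{where } k_j=\varphi(h_1\cdots h_j).
\]
Conjugate this word by a power of $x$ so that the least subscript of a letter $y_i$ becomes $0$, and call the result $\widehat r$. Define $\widehat s$ likewise. By \eqref{eqH} we have $(\widehat r,c)\approx_L(\widehat s,d)$.

Both words are cyclically reduced in $M$. The set of subscripts in a cyclically reduced word is an invariant of its conjugacy class in $M$, and conjugation by $x$ only shifts it. So the width of each word is its largest subscript. By Proposition~\ref{width}, this is the same number $\ell$ for both, and
\[
(\widehat r,c)\approx_{V_\ell}(\widehat s,d),\qquad V_\ell=V_{\ell-1}\ast\langle y_\ell\rangle .
\]
If $\ell$ were $0$, all $k_j$ would equal $k_n=0$. Then $\varphi$ would vanish on the coefficients of $\widetilde r$, and likewise on those of $\widetilde s$, contrary to $\varphi\neq0$. So $\ell\geqslant1$. As $y_0$ and $y_\ell$ both occur in $\widehat r$, it follows that $n\geqslant2$ and that $\widehat r$ has fewer than $n$ letters $y_\ell^{\pm1}$. Moreover $\widehat r$ is not conjugate into the locally indicable group $V_{\ell-1}$. By induction, $(\widehat r,c)\sim_{V_\ell}(\widehat s,d)$. Setting all $y_i=1$ gives $(r,c)\sim_H(s,d)$.
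\end{proof}

\begin{proof}[Proof of Theorem~\ref{free}]
By induction on $m$ it is enough to treat a free product $K=A\ast B$ of two factors. Let $(r,c)\approx_K(s,d)$.

Suppose first that $r$ is conjugate into a factor, say $A$. Then so is $s$, for otherwise Theorem~\ref{FS} would give $r=1$ and thus $s=1$. We may therefore assume $r,s\in A$. Since $A$ is a retract of $K$ and $A\times C$ has the Magnus property, Remark~\ref{retract} gives $(r,c)\sim_K(s,d)$.

Otherwise we may assume $r=a_1b_1\cdots a_nb_n$ with non-trivial $a_j\in A$, $b_j\in B$. Map $K$ to $K\ast\langle t\rangle$ by fixing $A$ and conjugating $B$ by $t$. The image $a_1t^{-1}b_1t\cdots a_nt^{-1}b_nt$ of $r$ is cyclically reduced. So Proposition~\ref{induction}, with $P=K$, applies to the images of $(r,c)$ and $(s,d)$. Setting $t=1$ in its conclusion gives $(r,c)\sim_K(s,d)$.
\end{proof}

\section{Proof of the main theorem}\label{secmain}

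An indicable group has $\Z$ as a retract. So if $G$ is indicable and $G\times C$ has the Magnus property, then $\Z\times C$ has it by Remark~\ref{retract}. If $C$ is trivial, $\Z\times C$ has it in any case. Hence Main Theorem~\ref{main} follows from Theorem~\ref{sharp}, which we now prove.

Killing $G$ and abelianizing $F(a,b)$ defines exponent sums $r_a,r_b\in\Z$ for every $r\in\Gamma$. In particular $\langle b\rangle\cong\Z$ is a retract of $\Gamma$.

\subsection[From $\Gamma$ to $G$]{From {\boldmath$\Gamma$} to {\boldmath$G$}}

Suppose that $\Gamma\times C$ has the Magnus property. Then so does $\Z\times C$, by Remark~\ref{retract}. For $G\times C$ we use the standard normal form argument, as in \cite[Lemma 2.16]{Fel20}. Let $(r,c)\approx_G(s,d)$. Then $(r,c)\sim_\Gamma(s,d)$, and to obtain $(r,c)\sim_G(s,d)$ it suffices to show that $r^g\notin G$ whenever $1\neq r\in G$ and $g\in\Gamma\setminus G$.

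Let $E=\langle[a,b]\rangle$. This is a maximal cyclic subgroup of a free group, so $E^f\cap E=\{1\}$ for $f\in F(a,b)\setminus E$. Write $g=g_0f_1g_1\cdots f_kg_k$ with $k\geqslant1$, $f_i\in F(a,b)\setminus E$, $g_i\in G$ and $g_1,\dots,g_{k-1}\notin E$. Either $r^{g_0}\in G\setminus E$, or $r^{g_0f_1}\in F(a,b)\setminus E$. In both cases $r^g$ has a reduced form with a syllable in $F(a,b)\setminus E$, so $r^g\notin G$.

\subsection[From $G$ to $\Gamma$]{From {\boldmath$G$} to {\boldmath$\Gamma$}}\label{subsecconcl}

Suppose that $G\times C$ and $\Z\times C$ have the Magnus property, and let $(r,c)\approx_\Gamma(s,d)$.

The automorphisms $(a,b)\mapsto(b^{\pm1}a,b)$ and $(a,b)\mapsto(a,a^{\pm1}b)$ of $F(a,b)$ fix $[a,b]$, so they extend to automorphisms of $\Gamma$ that fix $G$. They change $(r_a,r_b)$ to $(r_a,r_b\pm r_a)$ and $(r_a\pm r_b,r_b)$. By the Euclidean algorithm we may assume $r_a=0$.

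The relation $u=[a,b]$ is equivalent to $b^a=bu^{-1}$, and $\langle b\rangle\ast G=\langle bu^{-1}\rangle\ast G$. Thus $\Gamma$ has the form \eqref{eqL} with
\[
P=\langle b\rangle,\qquad R=G,\qquad x=a,\qquad\theta(b)=bu^{-1},
\]
and $r\in M$. By Proposition~\ref{width}, $r$ and $s$ have the same width $\ell$, and after conjugation both lie in $V_\ell$. Then $(r,c)\approx_{V_\ell}(s,d)$. For $\ell\geqslant0$ this is part of that proposition, and for $\ell=-1$ it holds because $V_{-1}=\langle b\rangle$ is a retract of $\Gamma$.

By Lemma~\ref{structure}, $V_\ell$ is the free product of $\Z$ and $\ell+1$ copies of $G$. So $V_\ell\times C$ has the Magnus property by Theorem~\ref{free}. Hence $(r,c)\sim_{V_\ell}(s,d)$, and therefore $(r,c)\sim_\Gamma(s,d)$. This proves Theorem~\ref{sharp} and Main Theorem~\ref{main}.\qed

\section{An application and an example}\label{secapp}

Theorem~\ref{sharp} can be iterated. The following consequence is, for $C=\{1\}$, the finitely generated case of \cite[Corollary 4.2]{Fel20}. For $C=\Z$ it covers the product of a circle with a closed orientable surface of genus at least $2$, which is also treated there.

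\begin{corollary}
Let $u_1,\dots,u_m$ be non-trivial elements of a free group $F$ of finite rank. If $\Z\times C$ has the Magnus property, then so does
\[
\langle\,F,\ a_1,b_1,\dots,a_m,b_m\mid[a_i,b_i]=u_i\ \ (1\leqslant i\leqslant m)\,\rangle\times C .
\]
\end{corollary}

\begin{proof}
The case $m=0$ follows from Theorem~\ref{free}. In Subsection~\ref{subsecconcl}, the group $M$ is an ascending union of locally indicable groups by Lemma~\ref{structure}, and $\Gamma/M\cong\Z$. So $\Gamma$ is again locally indicable, and we may apply Theorem~\ref{sharp} repeatedly.
\end{proof}

We close by showing that the hypothesis on $G$ or $C$ in Main Theorem~\ref{main} is needed. Only here do we use Howie's theorem \cite[Theorem 4.2]{How82}: if $A$, $B$ are locally indicable and $r\in A\ast B$ is cyclically reduced of length at least $2$ and not a proper power, then $(A\ast B)/\ncl{r}$ is locally indicable.

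\begin{example}
By this theorem, $\langle A,t\mid g^t=h\rangle$ is locally indicable whenever $A$ is and $g,h\in A$ are non-trivial. Starting from $\Z$, the construction of G.~Higman, B.~H.~Neumann and H.~Neumann \cite{HNN} forms an ascending union of such extensions in which all non-trivial elements are conjugate. This union $G$ is locally indicable.

Let $C=\langle e,f\mid e^7=f^3=1,\ e^f=e^2\rangle$. Its non-trivial conjugacy classes are the four classes of $e^{\pm1}$, $f^{\pm1}$, and $\ncl{e}_C\neq\ncl{f}_C$. So $C$ has the Magnus property. Then $G\times C$ has it too, because $(r,c)\approx_G(s,d)$ implies that $r$ is conjugate to both $s$ and $s^{-1}$.

Now let $z$ generate $\Z$. Since $[(z,e^{\pm1}),(1,f)]=(1,e^{\pm1})$, both $(z,e)$ and $(z,e^{-1})$ have normal closure $\Z\times\langle e\rangle$ in $\Z\times C$. However, $(z,e)$ is conjugate neither to $(z,e^{-1})$ nor to $(z^{-1},e)$. Thus $\Z\times C$ lacks the Magnus property. By Theorem~\ref{sharp}, so does $\Gamma\times C$, for every choice of $u$.
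\end{example}

\end{document}
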